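\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ce}{\mathcal{E}}
\newcommand{\ice}{\bar{\mathcal{E}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Up}{\Upsilon}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\tn}{\tilde{\nabla}}
\newcommand{\tD}{\tilde{\Delta}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gover and Peterson on families
of conformally invariant boundary operators. This includes the
operators of critical order and the $T$-curvatures of all orders on
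odd-dimensional boundaries. We extend a density harmonically into the
Fefferman--Graham ambient space and differentiate it $K$ times along
one geodesic. The geodesic is tangent to the metric cone, so the
extension is needed only to order $K/2$. As a result the unwanted
factors in the weight, which the original proof has to divide out,
never appear.
\end{abstract}

\title[Boundary operators from ambient geodesics]{Conformal boundary
operators and $T$-curvatures from ambient geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{intro}

A boundary problem for a conformally invariant operator calls for
boundary operators with the same invariance. The simplest is
Cherrier's Robin operator \cite{Ch}, whose companion curvature is the
mean curvature. On the boundary of a 4-manifold, Chang and Qing
\cite{CQ} found an operator of third order with a companion
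$T$-curvature. This paper concerns the analogues of these pairs in
higher orders and dimensions.

Let $(M,\cc)$ be a Riemannian conformal manifold of dimension $n\geq3$,
and let $\Sigma$ be a hypersurface with a chosen normal direction. It
may be the boundary of $M$, in which case we extend $M$ across it. Our
constructions are local and all data are smooth. We write $\ce[w]$ and
$\ice[w]$ for the densities of weight $w$ on $M$ and on $\Sigma$. Thus
$f\in\ce[w]$ is represented by a function for each $g\in\cc$, and
passing to $\hg=e^{2\Up}g$ multiplies that function by $e^{w\Up}$.

\begin{definition}
Let $r$ be a defining function for $\Sigma$. An operator
$\psi:\ce[w]\to\ice[w-K]$ of order at most $K$ has \emph{transverse
order $K$} if $\psi(r^K)$ vanishes nowhere on $\Sigma$. It has
\emph{transverse order less than $K$} if $\psi(r^Kf)=0$ for all $f$.
For a family of such operators, the \emph{exceptional set} consists of
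the weights $w$ at which the transverse order is not $K$.

Suppose that $\psi:\ce[0]\to\ice[-K]$ is natural and conformally
invariant, with order and transverse order $K$. If a local Riemannian
hypersurface invariant $T$ satisfies
\begin{equation}\label{Tlaw}
e^{K\Up}T^{\hg}=T^g+\psi^g\Up~,
\end{equation}
then $(\psi,T)$ is a \emph{$T$-curvature pair} of order $K$.
\end{definition}

Gover and Peterson \cite{GP} posed and solved the following problem.

\begin{problem}\label{prob}
{\it Find natural conformally invariant families $\ce[w]\to\ice[w-K]$
with small exceptional sets, together with curvatures obeying
\eqref{Tlaw}. In particular, when $n$ is even and $K=n-1$, arrange that
the weight $0$ is not exceptional.}
\end{problem}

Iterating the tractor $D$-operator gives a family $\delta_K$ whose
exceptional set is
\[
E_K=\{(i-n)/2 \mid i\in\mathbb{Z},\ K<i<2K\}~.
\]
This contains $0$ when $K=n-1$, so the difficulty is to remove weights
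from $E_K$. The main results of \cite{GP} are the next two theorems.
(We use the numbering of the February 2018 version.) The word
\emph{admissible}, defined in Section~\ref{natural}, collects the
properties proved there: conformal invariance, annihilation of
constants at weight $0$, and a universal formula which is polynomial in
$w$, rational in $n$, and involves $\Sigma$ only through the
undifferentiated normal and mean curvature.

\begin{theorem}[{\cite[Theorem 5.16, Proposition 7.8]{GP}}]\label{key}
Let $J$ and $k$ be positive integers. Suppose that $n$ is odd, or
$k\leq n/2$, or $(M,\cc)$ is locally conformally flat. Then there is an
admissible family $\ce[w]\to\ice[w-J-k]$ with exceptional set
$E_{J+k}\setminus\{k-n/2\}$. At the exceptional weights its transverse
order is less than $J+k$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.6 and 7.10]{GP}}]\label{Tthm}
In each even dimension $n\geq4$ there are canonical $T$-curvature pairs
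of all orders $K\geq1$. The operator in each pair is the weight $0$
member of an admissible family. In particular, the critical case of
Problem~\ref{prob} has a solution.
\end{theorem}

The proof in \cite{GP} starts from tractor formulae for the GJMS
operators, which were derived from the ambient metric in \cite{GP03}.
These supply curvature corrections to $\delta_{J+k}$ that make it
vanish at $w=k-n/2$ when $k>J$. The resulting factor is divided out by
means of bases of natural operators and continuation in the dimension,
and the transverse order is followed through two inductions.

We shall instead write down an operator from which all these factors
are absent. Put $m=\lfloor K/2\rfloor$. Let $\tf$ be the extension of
$f$ which is harmonic to order $m$ for the ambient metric, and let
$\gamma$ be the ambient geodesic whose initial velocity is the normal
tractor. We set
\begin{equation}\label{Bdef}
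B_Kf=\Big[\prod_{j=1}^m(n+2w-2j)\Big]\,
\frac{d^K}{ds^K}\Big|_{s=0}\tf(\gamma(s))~.
\end{equation}

\begin{theorem}\label{main}
Let $K$ be a positive integer. Suppose that $n$ is odd, or $K<n$, or
$(M,\cc)$ is locally conformally flat. Then $B_K$ is an admissible
family, and its exceptional set is
\[
\{(i-n)/2\mid i\text{ odd},\ K<i<2K\}~.
\]
\end{theorem}

For even $n$ this set contains no integer, which settles the critical
case. The set is also smaller than before. For even $n$ and $K=n-1$,
Theorem~\ref{key} leaves $n-3$ exceptional weights and
Theorem~\ref{main} leaves $n/2-1$. The only substantial result used to
prove Theorem~\ref{main} is the existence and uniqueness of the ambient
metric \cite{FG}, which says nothing about hypersurfaces and also
underlies \cite{GP}. Theorems~\ref{key} and~\ref{Tthm} follow by using
$B_K$ where a weight has to be removed and $\delta_K$ elsewhere. The
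family so obtained in Theorem~\ref{key} has the same principal part as
the family $\delta_{J,k}$ of \cite{GP}, whose definition involves
choices. Section~\ref{compare} recovers both theorems for those
particular operators as well.

Several of our ingredients are borrowed. The harmonic extension is that
of Graham, Jenne, Mason and Sparling \cite{GJMS}, and its ambient
derivatives were used to build invariants of densities in
\cite{EG,Al}. The normal tractor comes from \cite{BEG}, and the
identification of tractors with ambient vectors from \cite{CG}. The
family $\delta_K$ and the bookkeeping by mass are taken from \cite{GP}.
The tangency of $\gamma$ to the cone is the geometric form of the
identity $N^AX_A=0$, on which that paper also relies. Our contribution
is formula \eqref{Bdef}, with the observation that tangency halves the
order to which the ambient data are needed.

Other families of boundary operators appear in \cite{BG,GW,Ju,JO}.
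Operators adapted to trace inequalities are constructed in
\cite{Ca,CL} for GJMS operators of orders four and six, and in
\cite{FLY} for Poincar\'e--Einstein manifolds.

\section{Natural operators along a hypersurface}\label{natural}

Fix $g\in\cc$, with Levi-Civita connection $\nabla$, curvature $R$,
Schouten tensor $\Rho$, and $\J=\Rho_a{}^a$. Let
$\Delta=\nabla^a\nabla_a$. Let $r$ be the signed distance to $\Sigma$,
$\nu=\operatorname{grad}r$ the unit normal, and
$H=\nabla_a\nu^a/(n-1)$ the mean curvature. Along $\Sigma$,
\begin{equation}\label{Htrans}
\widehat\nu=e^{-\Up}\nu~,\qquad
\widehat H=e^{-\Up}(H+\nabla_\nu\Up)~.
\end{equation}

By a \emph{monomial} we mean a complete contraction of a product of
factors $\nu$, $H$ and $\nabla^iR$ with exactly one factor
$\nabla^jf$. Its \emph{mass} is found by counting $1$ for each $\nabla$
or $H$, and $2$ for each $R$. Replacing $g$ by $\lambda^2g$, with
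$\lambda$ constant, multiplies a monomial of mass $\mu$ by
$\lambda^{-\mu}$.

\begin{definition}\label{adm}
A family $\psi=\psi^g_w$ is \emph{admissible} of mass $K$ if the
following hold.
\begin{enumerate}
\item It is a universal linear combination of monomials of mass $K$.
The coefficients are polynomial in $w$, rational in $n$, and regular in
the dimensions considered.
\item It is conformally invariant from $\ce[w]$ to $\ice[w-K]$ for
every $w$. That is,
\begin{equation}\label{inv}
\psi^{\hg}_wf=e^{(w-K)\Up}\psi^g_w(e^{-w\Up}f)~.
\end{equation}
\item $\psi^g_01=0$.
\end{enumerate}
\end{definition}

As in \cite{GP}, the locally conformally flat case is allowed its own
universal formula. If the coefficients of $\psi$ are polynomial in $w$,
then at each point both sides of \eqref{inv} are polynomials in $w$. It
is then enough to verify \eqref{inv} for all but finitely many weights.

The transverse order can be read off from a single flat example.

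\begin{lemma}\label{symbol}
Let $\psi$ satisfy {\upshape(1)} of Definition~\ref{adm}. Let $c(\psi)$
be the value of $\psi(x_n^K/K!)$ for the hyperplane $x_n=0$ in
Euclidean $\R^n$. Then for every $(M,g,\Sigma)$ the operator $\psi$ has
order at most $K$. Its transverse order is $K$ if $c(\psi)\neq0$, and
less than $K$ if $c(\psi)=0$.
\end{lemma}

\begin{proof}
A monomial of mass $K$ has $j\leq K$, and if $j=K$ it contains neither
$R$ nor $H$. Along $\Sigma$ we have $\nabla^j(r^Kf)=0$ for $j<K$ and
$\nabla^K(r^Kf)=K!f\,\nu^{\otimes K}$. Hence $\psi(r^Kf)=K!\,cf$, where
$c$ is the sum of the coefficients of the monomials with $j=K$. The
Euclidean case shows that $c=c(\psi)$.
\end{proof}

\section{The ambient metric and hypersurfaces}\label{ambient}

\subsection{The ambient metric}
The metric cone $\cG$ of $(M,\cc)$ consists of the inner products
$t^2g_x$, with $t>0$ and $x\in M$. The metric $\hg$ gives the fibre
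coordinate $\widehat t=e^{-\Up}t$. A density $f\in\ce[w]$ is therefore
the same thing as the homogeneous function $t^wf$ on $\cG$. We regard
$\cG$ as the hypersurface $\rho=0$ in $\cG\times\R$, on which dilations
act by scaling $t$.

\begin{theorem}[Fefferman--Graham]\label{FGthm}
Let $m\geq0$. Suppose that $n$ is odd, or $2m<n$, or $(M,\cc)$ is
locally conformally flat. Each $g\in\cc$ determines a metric
\[
\tg=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho~,\qquad
g_\rho=g+\rho g^{(1)}+\dots+\rho^mg^{(m)}~,
\]
near $\cG$, with the following properties.
\begin{enumerate}
\item[(i)] Each $g^{(j)}$ is a universal linear combination of
contractions of $g$ and the $\nabla^iR$. The coefficients are rational
in $n$ and regular in the dimensions considered. The $g^{(j)}$ vanish
if $g$ is flat, and $g^{(1)}=2\Rho$.
\item[(ii)] The metric determined by $\hg$ pulls back to
$\tg+O(\rho^{m+1})$ under a diffeomorphism between neighbourhoods of
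$\cG$ which commutes with dilations and is the identity on $\cG$.
\end{enumerate}
\end{theorem}

This is the ambient metric in normal form, truncated after $\rho^m$.
See \cite[Theorems 2.3 and 2.9, Chapter 3]{FG}. In even dimensions it
is unique modulo $O(\rho^{n/2})$, and $2m<n$ means $m+1\leq n/2$. For
the conformally flat case see \cite[Chapter 7]{FG}. There
$g^{(2)}_{ab}=\Rho_a{}^c\Rho_{cb}$ and all later terms are zero.

\subsection{Harmonic extension}
Write $p_j=\prod_{i=1}^j(n+2w-2i)$, with $p_0=1$. The next lemma is
from \cite{GJMS}, and we include its proof.

\begin{lemma}\label{harm}
Suppose $p_m\neq0$. Each $f\in\ce[w]$ has an extension
$\tf=t^w\sum_{j=0}^mf_j\rho^j$, with $f_0=f$, such that
$\tD\tf=O(\rho^m)$. Any homogeneous extension which solves this
equation equals $\tf+O(\rho^{m+1})$. For $1\leq j\leq m$, the map
$f\mapsto p_jf_j$ is a natural differential operator, polynomial in $w$
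and rational in $n$, which annihilates constants at $w=0$.
\end{lemma}

\begin{proof}
Let a prime denote $\partial_\rho$, and put
$\tau=\operatorname{tr}(g_\rho^{-1}g_\rho')$. For $F=F(x,\rho)$, the
coordinate formula for the Laplacian of $\tg$ gives
\begin{equation}\label{lap}
t^{2-w}\tD(t^wF)=-2\rho F''+(n+2w-2-\rho\tau)F'
+\Delta_{g_\rho}F+\tfrac w2\tau F~.
\end{equation}
The coefficient of $\rho^{j-1}$ vanishes exactly when
\[
j(n+2w-2j)f_j=\sum_{i<j}L_{ji}f_i~,
\]
where the $L_{ji}$ are natural operators, polynomial in $w$ and
rational in $n$. This determines $f_1,\dots,f_m$. By \eqref{lap},
$L_{j0}1=0$ at $w=0$. The last claim follows by induction from
$j\,p_jf_j=\sum_{i<j}(p_{j-1}/p_i)L_{ji}(p_if_i)$.
\end{proof}

\subsection{The normal vector}
At points of $\cG$ over $\Sigma$, define
\[
N=t^{-1}\nu-H\partial_t~.
\]
This vector is tangent to $\cG$ and is homogeneous of degree $-1$. By
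\eqref{Htrans}, its projection to $M$ is $\widehat t^{-1}\widehat\nu$,
and $N\widehat t=-\widehat H$. Hence $N$ does not depend on the choice
of $g$.

\section{Invariant operator constructions}\label{constr}

\subsection{Differentiation along a geodesic}
Assume the hypotheses of Theorem~\ref{main}, so that
Theorem~\ref{FGthm} applies with $m=\lfloor K/2\rfloor$. Let $z\in\cG$
lie over $\Sigma$, and let $\gamma$ be the $\tg$-geodesic with
$\gamma(0)=z$ and $\dot\gamma(0)=N$. For $p_m\neq0$ we have
\begin{equation}\label{cov}
p_m\frac{d^K}{ds^K}\Big|_{s=0}\tf(\gamma(s))
=\big(\tn^K(p_m\tf)\big)_z(N,\dots,N)~.
\end{equation}
Dilations preserve $\tn$, so this is homogeneous of degree $w-K$ in
$z$. Its value at $t=1$ is our definition \eqref{Bdef} of $B_Kf$.

\begin{proposition}\label{Badm}
The operator $B_K$ extends polynomially to all weights and is
admissible of mass $K$.
\end{proposition}

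\begin{proof}
We first examine the formula. Extend $\nabla$ trivially in the $t$ and
$\rho$ directions. By the Koszul formula, the components of
$\tn-\nabla$ are universal polynomials in $t^{\pm1}$, $\rho$,
$g_\rho^{\pm1}$, $g_\rho'$ and $\nabla g_\rho$. So at $t=1$, $\rho=0$,
the components of $\tn^K(p_m\tf)$ are universal contractions of
covariant derivatives of the $g^{(i)}$ and the $p_mf_j$, with
coefficients polynomial in $w$. The vector $N=\nu-H\partial_t$ is
inserted only after all derivatives have been taken. By
Theorem~\ref{FGthm}(i) and Lemma~\ref{harm}, $B_K$ is thus a universal
combination of monomials, polynomial in $w$ and rational in $n$. For
$w=0$ and $f=1$ the function $p_m\tf$ is constant, so $B_K1=0$.

Next we prove invariance, for which we may assume $p_m\neq0$. Carry out
the construction for $\hg$, and pull it back by the diffeomorphism of
Theorem~\ref{FGthm}(ii). We obtain a metric $h=\tg+O(\rho^{m+1})$, a
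homogeneous extension $u$ of the same density with
$\Delta_hu=O(\rho^m)$, and an $h$-geodesic $\beta$. The diffeomorphism
fixes $\cG$ pointwise and $N$ is tangent to $\cG$, so $\beta(0)=z$ and
$\dot\beta(0)=N$.

The Christoffel symbols of $h$ and $\tg$ differ by $O(\rho^m)$. Hence
$\tD u=O(\rho^m)$, and Lemma~\ref{harm} gives $u=\tf+O(\rho^{m+1})$.
Now we use tangency once more:
\[
\rho(\gamma(s))=O(s^2)~.
\]
It follows that $\gamma$ satisfies the geodesic equation of $h$ with an
error $O(s^{2m})$. Differentiating that equation repeatedly at $s=0$
shows that $\beta(s)=\gamma(s)+O(s^{2m+2})$ in coordinates. Therefore
\[
u(\beta(s))=u(\gamma(s))+O(s^{2m+2})=\tf(\gamma(s))+O(s^{2m+2})~.
\]
Since $K\leq2m+1$, the $K$th derivatives at $s=0$ agree. This proves
\eqref{inv}.

Finally, \eqref{inv} with $\Up$ constant shows that the terms of any
mass other than $K$ sum to zero. We omit them from the formula.
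\end{proof}

\subsection{The flat model}
For Euclidean $\R^n$ we have $g_\rho=g$. In the coordinates
\begin{equation}\label{cart}
y^0=t~,\qquad y^a=tx^a~,\qquad y^\infty=t(\rho-|x|^2/2)~,
\end{equation}
the ambient metric is the Minkowski metric
$2\,dy^0dy^\infty+\sum_a(dy^a)^2$. Equation \eqref{lap} gives
$f_j=(-\Delta)^jf/(j!\,p_j)$.

\begin{proposition}\label{Bsym}
We have
\[
c(B_K)=\prod_{K<i<2K,\ i\text{ odd}}(n+2w-i)~.
\]
\end{proposition}

\begin{proof}
Let $\Sigma$ be the hyperplane $x_n=0$. Over the origin, $\gamma$ is
the straight line $y=(1,s\nu,0)$. In the original coordinates this is
$(t,x,\rho)=(1,s\nu,s^2/2)$. Thus
\begin{equation}\label{flatB}
B_Kf=\sum_{j=0}^m\frac{K!}{2^jj!\,(K-2j)!}\,\frac{p_m}{p_j}\,
\partial_n^{K-2j}(-\Delta)^jf~.
\end{equation}
Put $a=1-w-n/2$ and $b=m-K+1/2$, and let
$(a)_j=a(a+1)\cdots(a+j-1)$. The numbers $-m$ and $b$ are $-K/2$ and
$(1-K)/2$ in some order, so $K!/(K-2j)!=4^j(-m)_j(b)_j$. Also
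$p_j=(-2)^j(a)_j$. Taking $f=x_n^K/K!$ and applying the
Chu--Vandermonde identity, we find
\[
c(B_K)=p_m\sum_{j=0}^m\frac{(-m)_j(b)_j}{j!\,(a)_j}
=p_m\frac{(a-b)_m}{(a)_m}=(-2)^m(a-b)_m~.
\]
This is the product of the factors $n+2w-i$ for
$i=2K-2m+1,\,2K-2m+3,\dots,2K-1$. These are the odd integers strictly
between $K$ and $2K$.
\end{proof}

Theorem~\ref{main} follows from Propositions~\ref{Badm} and~\ref{Bsym}
and Lemma~\ref{symbol}.

\subsection{The remaining orders}\label{rest}
When no weight has to be removed we can use $\delta_K$, which exists in
all dimensions. We recall the tractor formulae from \cite{BEG}. A
metric $g$ splits the standard tractor bundle by means of $X^A$,
$Z^A_a$ and $Y^A$. Their only nonzero inner products are $X^AY_A=1$ and
$Z^A_aZ_{Ab}=g_{ab}$, and the tractor connection is given by
\begin{equation}\label{conn}
\nabla_aX=Z_a~,\qquad \nabla_aZ_b=-\Rho_{ab}X-g_{ab}Y~,\qquad
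\nabla_aY=\Rho_a{}^bZ_b~.
\end{equation}
The normal tractor $N^A=\nu^aZ^A_a-HX^A$ is conformally invariant. So
are the following operators on tractor fields of any rank and of weight
$w$, each of which lowers the weight by one:
\[
D_A=(n+2w-2)(wY_A+Z_A^a\nabla_a)-X_A(\Delta+w\J)~,\qquad
\delta=\nabla_\nu-wH~.
\]
(For $\delta$ this follows from \eqref{Htrans}.) Following \cite{GP},
set
\[
\delta_K=N^{A_1}\cdots N^{A_{K-1}}\,\delta\,D_{A_1}\cdots D_{A_{K-1}}~.
\]

\begin{lemma}\label{deltaK}
For all $n\geq3$ and $K\geq1$, the family $\delta_K$ is admissible of
mass $K$, and $c(\delta_K)=\prod_{K<i<2K}(n+2w-i)$.
\end{lemma}

\begin{proof}
Invariance is clear, and $D_A1=0=\delta1$ at weight $0$. Give $X$, $Z$
and $Y$ the masses $-1$, $0$ and $1$. Then $N^A$ has mass $0$, while
$D_A$ and $\delta$ have mass $1$. Expanding by \eqref{conn} and taking
inner products preserves mass, so $\delta_K$ is admissible.

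Now work on $\R^n$. Along $t=1$, $\rho=0$, the vectors $\partial_t$,
$\partial_a$ and $\partial_\rho$ have the inner products and
derivatives of $X$, $Z_a$ and $Y$, by \eqref{cart}. So tractors are
Minkowski vectors there. If $u=t^wF$, then $\delta F=N^A\partial_Au$,
where
\[
\partial_Au=wFY_A+Z_A^a\partial_aF+F'X_A
\]
is the Minkowski gradient. If $u$ is harmonic, \eqref{lap} gives
$D_AF=(n+2w-2)\partial_Au$. For generic $w$, extend $f$ harmonically as
a formal power series $\tf$ in $\rho$. The Cartesian components of
$\partial_A\tf$ are harmonic of degree $w-1$, so we may iterate:
\[
\delta_Kf=p_{K-1}\,N^{A_1}\cdots N^{A_K}
\partial_{A_1}\cdots\partial_{A_K}\tf=(p_{K-1}/p_m)\,B_Kf~.
\]
The quotient $p_{K-1}/p_m$ is the product of the factors $n+2w-i$ with
$i$ even and $K<i<2K$. Proposition~\ref{Bsym} supplies the odd ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Let $K=J+k$. If $k\leq J$, then $k-n/2\notin E_K$, and we take
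$\delta_K$. If $k>J$, then $K<2k<2K$. In particular $k\leq n/2$ implies
$K<n$, so $B_K$ is defined. We take
\begin{equation}\label{newJk}
\Big[\prod_{K<i<2K,\ i\text{ even},\ i\neq2k}(n+2w-i)\Big]B_K~.
\end{equation}
In both cases Lemma~\ref{symbol} gives the stated transverse orders.
\end{proof}

\section{$T$-curvatures}\label{curv}

We obtain curvatures by differentiating in the weight. This variant of
Branson's argument \cite{Br} is used in \cite{Ju,GP}.

\begin{proposition}\label{Qprop}
Let $\psi$ be admissible of mass $K$. Then
\[
T^g=-\frac{\partial}{\partial w}\Big|_{w=0}\psi^g_w1
\]
is a local Riemannian hypersurface invariant, and
$e^{K\Up}T^{\hg}=T^g+\psi^g_0\Up$.
\end{proposition}

\begin{proof}
Differentiating the coefficients of $\psi$ gives a universal formula
for $T$. By \eqref{inv},
$e^{K\Up}\psi^{\hg}_w1=e^{w\Up}\psi^g_w(e^{-w\Up})$. Differentiate at
$w=0$ and use $\psi^g_01=0$.
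\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tthm}]
Let $n$ be even. Take $\psi=B_K$ for $K<n$ and $\psi=\delta_K$ for
$K\geq n$. Neither involves a choice. At $w=0$ the number $c(\psi)$ is
a product of factors $n-i$. In the first case each $i$ is odd, and in
the second each $i$ exceeds $n$. So $c(\psi)\neq0$, and the theorem
follows from Lemma~\ref{symbol} and Proposition~\ref{Qprop}.
\end{proof}

\section{Examples}\label{exs}

Write $T_K$ for the curvature of $B_K$. For $K=1$ we have
$B_1f=N(t^wf)=\nabla_\nu f-wHf$, so $T_1=H$.

For $K=2$ and $K=3$ we have $m=1$, $g_\rho=g+2\rho\Rho$, and
\[
p_1\tf=t^w\big((n+2w-2)f-\rho(\Delta+w\J)f\big)~.
\]
Thus $T_K$ is the $K$th derivative of $\rho\J-(n-2)\log t$ along
$\gamma$. The geodesic equations give $2\rho t^2=s^2$ and
$\ddot t=t\,\Rho(\dot x,\dot x)$. At $s=0$ we have $\dot t=-H$,
$\dot x=\nu$ and $\nabla_s\dot x=2H\nu$. Hence
\begin{align*}
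T_2&=\J-(n-2)\big(\Rho(\nu,\nu)-H^2\big)~,\\
T_3&=3\nabla_\nu\J+6H\J
-(n-2)\big((\nabla_\nu\Rho)(\nu,\nu)+6H\Rho(\nu,\nu)-2H^3\big)~.
\end{align*}
These agree with the curvatures of $\delta_2$ and $\delta_{1,2}$ given
in \cite[Section 8.1 and equation (1)]{GP}.

\section{Final remarks}

\subsection{The tractor formula for $\delta_{J,k}$}\label{compare}
Nothing above depends on this subsection. Its purpose is to show that
Theorems~\ref{key} and~\ref{Tthm} also hold with the particular
operators named in \cite{GP}.

Their definition starts from an operator $P_{A_1\cdots A_k}$, read off
from a chosen tractor formula for the GJMS operator $P_{2k}$
\cite[Proposition 4.5]{GP03}. It exists under the hypotheses of
Theorem~\ref{key} and maps $\ce[w]$ invariantly to tractors of weight
$w-k$. It has a universal formula of mass $k$, polynomial in $w$ and
rational in $n$, in which $D$ acts first. It equals
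$D_{A_1}\cdots D_{A_k}$ for conformally flat metrics, and it equals
$(-1)^kX_{A_1}\cdots X_{A_k}P_{2k}$ at $w_0=k-n/2$. Put
\[
S=N^{A_1}\cdots N^{A_k}\delta_JP_{A_1\cdots A_k}~.
\]
Then $\delta_{J,k}$ is defined to be $S$ if $k\leq J$, and
$S/(n+2w-2k)$ if $k>J$.

As in Lemma~\ref{deltaK}, $S$ is admissible, and on $\R^n$ it equals
$\delta_{J+k}$. This settles the case $k\leq J$. For $k>J$ we use
pointwise forms of two arguments from \cite{GP}. At $w=w_0$, each term
of $\delta_J(X_{A_1}\cdots X_{A_k}P_{2k}f)$ retains an undifferentiated
$X$, so $S=0$ because $N^AX_A=0$. We therefore get a formula for
$\delta_{J,k}$ on replacing each coefficient $a(n,w)$ of $S$ by
\[
\frac{a(n,w)-a(n,w_0)}{2(w-w_0)}~,
\]
which is a polynomial in $w$. Properties (1) and (2) of
Definition~\ref{adm} follow, and so does (3) unless $n=2k$.

Suppose $n=2k$, and let $q\in\Sigma$. In $M\times\R^d$ choose a
hypersurface through $(q,0)$ with the same normal and mean curvature
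there. Each monomial, applied to $1$, keeps its value at that point. So
at weight $0$ the value of $\delta_{J,k}1$ there is a rational function
of $d$. It vanishes for all odd $d>0$, and hence for $d=0$.

Thus $\delta_{J,k}$ is admissible. On $\R^n$ it equals \eqref{newJk},
so the two families have the same principal part and the same
exceptional set. For even $n$ and $n/2<K<n$, the weight $0$ is then not
exceptional for $\delta_{K-n/2,\,n/2}$. For all other $K$ it is not
exceptional for $\delta_K$. Proposition~\ref{Qprop} now gives the list
of pairs in \cite[Theorem 1.6]{GP}.

\subsection{Boundary problems}
Let $n$, $k$ and $(M,\cc)$ be as in Theorem~\ref{key}. On the domain
$\ce[k-n/2]$ of $P_{2k}$, the number $n+2w=2k$ is even. So
$B_1,\dots,B_{2k-1}$ are all defined and have full transverse order
there. Together with restriction to $\Sigma$, they form a system of the
kind provided by \cite[Lemma 6.1]{GP}, from which the
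Dirichlet-to-Neumann constructions of that paper begin. We have not
revisited the elliptic theory used in those applications.

\begin{thebibliography}{99}

\bibitem{Al} S. Alexakis, \emph{On conformally invariant differential
operators}, arXiv:math/0608771.

\bibitem{BEG} T.N. Bailey, M.G. Eastwood and A.R. Gover, \emph{Thomas's
structure bundle for conformal, projective and related structures},
Rocky Mountain J. Math. \textbf{24} (1994), 1191--1217.

\bibitem{Br} T.P. Branson, \emph{Sharp inequalities, the functional
determinant, and the complementary series}, Trans. Amer. Math. Soc.
\textbf{347} (1995), 3671--3742.

\bibitem{BG} T.P. Branson and A.R. Gover, \emph{Conformally invariant
non-local operators}, Pacific J. Math. \textbf{201} (2001), 19--60.

\bibitem{CG} A. \v{C}ap and A.R. Gover, \emph{Standard tractors and the
conformal ambient metric construction}, Ann. Global Anal. Geom.
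\textbf{24} (2003), 231--259.

\bibitem{Ca} J.S. Case, \emph{Boundary operators associated to the
Paneitz operator}, arXiv:1509.08342.

\bibitem{CL} J.S. Case and W. Luo, \emph{Boundary operators associated
to the sixth-order GJMS operator}, arXiv:1810.08027.

\bibitem{CQ} S.-Y.A. Chang and J. Qing, \emph{The zeta functional
determinants on manifolds with boundary. I. The formula}, J. Funct.
Anal. \textbf{147} (1997), 327--362.

\bibitem{Ch} P. Cherrier, \emph{Probl\`emes de Neumann non lin\'eaires
sur les vari\'et\'es riemanniennes}, J. Funct. Anal. \textbf{57}
(1984), 154--206.

\bibitem{EG} M.G. Eastwood and C.R. Graham, \emph{Invariants of
conformal densities}, Duke Math. J. \textbf{63} (1991), 633--671.

\bibitem{FG} C. Fefferman and C.R. Graham, \emph{The ambient metric},
Annals of Mathematics Studies 178, Princeton University Press, 2012;
arXiv:0710.0919.

\bibitem{FLY} J. Flynn, G. Lu and Q. Yang, \emph{Conformally covariant
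boundary operators and sharp higher order Sobolev trace inequalities on
Poincar\'e--Einstein manifolds}, arXiv:2311.10070.

\bibitem{GP03} A.R. Gover and L.J. Peterson, \emph{Conformally
invariant powers of the Laplacian, $Q$-curvature, and tractor
calculus}, Comm. Math. Phys. \textbf{235} (2003), 339--378.

\bibitem{GP} A.R. Gover and L.J. Peterson, \emph{Conformal boundary
operators, $T$-curvatures, and conformal fractional Laplacians of odd
order}, arXiv:1802.08366.

\bibitem{GW} A.R. Gover and A. Waldron, \emph{Boundary calculus for
conformally compact manifolds}, Indiana Univ. Math. J. \textbf{63}
(2014), 119--163.

\bibitem{GJMS} C.R. Graham, R. Jenne, L.J. Mason and G.A.J. Sparling,
\emph{Conformally invariant powers of the Laplacian, I: Existence},
J. London Math. Soc. (2) \textbf{46} (1992), 557--565.

\bibitem{Ju} A. Juhl, \emph{Families of conformally covariant
differential operators, $Q$-curvature and holography}, Progress in
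Mathematics 275, Birkh\"auser, 2009.

\bibitem{JO} A. Juhl and B. {\O}rsted, \emph{Residue families, singular
Yamabe problems and extrinsic conformal Laplacians}, arXiv:2101.09027.

\end{thebibliography}

\end{document}
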